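\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathcal K}
\newcommand{\Lo}{\mathcal L}
\newcommand{\I}{\mathcal I}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Spreading speeds and the spatial period]{A Necessary and Sufficient Condition for Spreading Speeds of Nonlocal KPP Systems to Increase with the Spatial Period}
\author{Claude}
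\date{Autonomous unpublished manuscript}

\begin{abstract}
We study noncooperative KPP systems with nonlocal dispersal in a periodic habitat $A(x/L)$. We determine when their generalized principal eigenvalues and spreading speeds are nondecreasing in $L$ on the whole range $0<L<\infty$. We introduce a convex cone of kernels, whose definition involves no eigenvalue problem. In every dimension, a kernel with an exponential moment belongs to this cone if and only if the speeds are nondecreasing in $L$ for all reversible systems with that kernel. For constant mutation rates, reversibility is also necessary. The cone contains all mixtures of possibly biased Laplace kernels, and it contains no kernel with exponential moments of every order. For even kernels of the latter kind on the line, such as the Gaussian, the speed of a scalar equation can rise and fall any number of times as $L$ grows, and fragmentation can multiply it by an arbitrarily large factor.

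\medskip
Keywords: Nonlocal dispersal; generalized principal eigenvalue; spreading speed; spatial period; habitat fragmentation.

MSC 2020: 35K57, 35B40, 45C05, 92D25.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the KPP system
\begin{equation}\label{eq:KPP}
\partial_tu=\mathcal J*u-u+A(x/L)u-\bigl(Q(x/L)u\bigr)\circ u,
\qquad t>0,\quad x\in\R^N,
\end{equation}
for the densities $u=(u_1,\dots,u_m)^{\mathsf T}$ of $m\ge1$ types. The matrix $\mathcal J=\diag(J_1,\dots,J_m)$ contains the dispersal kernels, $A$ the growth and mutation rates, and $Q$ the competition rates. The symbol $\circ$ stands for the componentwise product.

The profiles $A$ and $Q$ have period one. Thus $L$ dilates the habitat without changing its composition, and decreasing $L$ models fragmentation. We ask whether fragmentation always hinders persistence and slows invasion. The following hypotheses will be used.

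\smallskip\noindent
(J$_0$) Each $J_i$ is a probability density with a positive lower bound near the origin.

\noindent
(J) In addition, each $J_i$ is continuous and is $O((1+|x|)^{-N-\delta})$ for some $\delta>0$.

\noindent
(A) $A$ is continuous and $\Z^N$-periodic, and each $A(x)$ is cooperative and irreducible.

\noindent
(Q) $Q$ is continuous and $\Z^N$-periodic, with positive entries.

\noindent
(R) There is a constant positive diagonal matrix $D$ such that each $DA(x)$ is symmetric.

\smallskip
A system satisfying (R) is called reversible. This covers all scalar equations. It also covers two types whose mutation rates have a constant ratio, as in the model of Elliott and Cornell \cite{EC}.

\subsection{Related work}

Invasion speeds in periodic patchy habitats were computed by Shigesada et al.\ \cite{SKT}. For scalar reaction--diffusion equations, El Smaily et al.\ \cite{EHR} analyzed small periods, and Hamel et al.\ \cite{HNR} identified the large-period limit. Nadin \cite{Nadin} proved that the KPP speed of a scalar diffusive equation without drift is nondecreasing in $L$ for all $L>0$. This is the closest predecessor of our results. His proof rests on a variational formula in which a positive function is split into an amplitude and a phase. The idea goes back to Donsker and Varadhan \cite{DV} and Holland \cite{Holland}, and we borrow it. Liu and Lou \cite{LL} obtained a related monotonicity theorem for incompressible flows.

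For nonlocal dispersal, spectral formulas for the speed were established by Shen and Zhang \cite{SZ}, Coville et al.\ \cite{CDM}, and Ding and Liang \cite{DL}. Fragmentation in integrodifference models was examined by Kawasaki and Shigesada \cite{KS} and by Dewhirst and Lutscher \cite{DeL}. The general reduction principle of Altenberg \cite{Alt} concerns the dispersal rate. It does not apply to $L$, which changes the range of the kernel relative to the habitat.

Vo and Xin \cite{VX} recently reduced persistence and spreading for \eqref{eq:KPP} to a family of periodic spectral values, building on the approach of Girardin \cite{Gir} for local systems. They singled out the influence of the spatial scale as a basic question. They determined the limits as $L\to0$ and $L\to\infty$, and found expansions for particular kernels. These results do not compare two given periods. We know of no earlier monotonicity theorem for nonlocal speeds over all periods, and of no criterion on the kernel.

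\subsection{Overview of results}

The first two groups of results hold in every dimension. No principal eigenfunction is assumed to exist.

\begin{enumerate}
\item Monotonicity. Call $J$ scale-monotone if
\[
L\longmapsto\iint L^NJ\bigl(L(x-y)\bigr)e^{L(\chi(x)-\chi(y))}v(x)v(y)\dd x\dd y
\]
is nondecreasing for all bounded compactly supported $v\ge0$ and all bounded $\chi$. For reversible systems with such kernels, all weighted eigenvalues are nondecreasing in $L$ (Theorem~\ref{thm:mono}). The same is then true of both persistence thresholds and of the speeds. Mixtures of biased Laplace kernels are scale-monotone (Theorem~\ref{thm:cone}). These include the Laplace and Bessel kernels expanded in \cite{VX}.

\item Necessity. If a kernel with an exponential moment is not scale-monotone, then some reversible system with this kernel spreads faster at a smaller period (Theorem~\ref{thm:iff}). If a constant mutation matrix is not reversible, the same happens for suitable growth rates (Theorem~\ref{thm:coupling}).

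\item Scalar equations on the line. For even kernels, the two limiting speeds of \cite{VX} are in the expected order for all habitats exactly when the reciprocal of the moment generating function is concave. For Gaussian or compactly supported kernels, monotonicity fails by an arbitrarily large factor and arbitrarily often (Theorem~\ref{thm:scalar}).
\end{enumerate}

Our criterion refers to systems with any number of types. We do not characterize the possibly larger class of kernels that give monotonicity for scalar equations alone. Also, Laplace mixtures are unbounded at the origin when $N\ge2$. For them our statements concern the spectral quantities, because the nonlinear theory of \cite{VX} is written under (J).

Sections~\ref{sec:mono}, \ref{sec:nec} and~\ref{sec:scalar} treat the three items in turn.

\section{Monotonicity in the period}\label{sec:mono}

\subsection{Main results}

\subsubsection{Notation and preliminaries}

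Let $\T^N=\R^N/\Z^N$ and $X=C(\T^N,\R^m)$. Let $X^{++}$ be the set of functions in $X$ with positive components. Products and exponentials of vectors are taken componentwise, $\langle\cdot,\cdot\rangle$ is the inner product of $L^2(\T^N)$, and $r(\cdot)$ is the spectral radius. Put
\[
M_i(\mu)=\int_{\R^N}J_i(z)e^{\mu\cdot z}\dd z,\qquad
\I=\{\mu\in\R^N:M_i(\mu)<\infty\text{ for all }i\}.
\]
We drop the index $i$ when there is only one kernel. For $\mu\in\I$, define
\[
(\K_{L,\mu}\varphi)_i(x)=\int_{\R^N}J_i(z)e^{\mu\cdot z}\varphi_i(x-z/L)\dd z,
\qquad \Lo_{L,\mu}=\K_{L,\mu}-I+A(x),
\]
\[
\lambda_L(\mu)=\inf\{\lambda\in\R:\Lo_{L,\mu}\varphi\le\lambda\varphi
\text{ for some }\varphi\in X^{++}\}.
\]
Set $\lambda_L(\mu)=+\infty$ outside $\I$. Let $s(x)$ be the Perron root of $A(x)-I$, and let $s^*=\max s$. The quantities of interest are
\begin{gather*}
\lambda'(L)=\lambda_L(0),\qquad \lambda^*(L)=\inf_\mu\lambda_L(\mu),\qquad
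c_L^*(e)=\inf_{\rho>0}\frac{\lambda_L(\rho e)}\rho\quad(|e|=1),\\
\W_L=\{x\in\R^N:\mu\cdot x\le\lambda_L(\mu)\text{ for all }\mu\in\I\}.
\end{gather*}

Under (J), (A) and (Q), their meaning is given by \cite[Theorems~2.5, 5.1, 5.4 and Proposition~5.3]{VX}. The numbers $\lambda'(L)$ and $\lambda^*(L)$ are the two generalized principal eigenvalues on $\R^N$. If $\lambda'(L)<0$, all bounded nonnegative solutions of \eqref{eq:KPP} tend to zero. If $\lambda^*(L)>0$, all nonzero ones persist locally uniformly. In the latter case, compactly supported data spread along the ray of direction $e$ with speed
\[
c_{{\rm FG},L}(e)=\sup\{c\ge0:ce\in\W_L\}.
\]

\subsubsection{Scale-monotone kernels}

A configuration is a pair $(v,\chi)$ of real measurable functions on $\R^N$ such that $v\ge0$ has bounded support and both functions are bounded on that support. Its energy is
\begin{equation}\label{eq:energy}
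E_J[v,\chi](L)=\iint L^NJ\bigl(L(x-y)\bigr)e^{L(\chi(x)-\chi(y))}v(x)v(y)\dd x\dd y.
\end{equation}

\begin{definition}
A nonnegative function $J\in L^1(\R^N)$ is scale-monotone if $E_J[v,\chi]$ is nondecreasing on $(0,\infty)$ for every configuration $(v,\chi)$.
\end{definition}

The energy is continuous under bounded convergence in measure of $(v,\chi)$ on a fixed bounded set. Hence it suffices to test continuous configurations.

For a symmetric positive definite matrix $\Sigma$ and $b\in\R^N$, the Laplace kernel $G_{\Sigma,b}$ is the probability density that is a fundamental solution of $1-\nabla\cdot\Sigma\nabla+b\cdot\nabla$. It describes individuals that diffuse, drift, and settle at a constant rate \cite{NKL}. A Laplace mixture is a kernel $\int G_{\Sigma,b}\dd\nu(\Sigma,b)$, where $\nu$ is a probability measure.

\begin{theorem}\label{thm:mono}
Assume (J$_0$), (A) and (R), and let every $J_i$ be scale-monotone. For $0<L<L'$ and $\mu\in\I$, the following hold:
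\begin{enumerate}
\item[(i)] $\lambda_L(\mu)\le\lambda_{L'}(\mu)$.
\item[(ii)] Suppose that every $J_i$ is a Laplace mixture and $\lambda_{L'}(\mu)>s^*$. Then the inequality is strict, unless $A(x)\varphi$ is independent of $x$ for some constant positive vector $\varphi$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:cone}
The scale-monotone kernels form a closed convex cone in $L^1(\R^N)$ with the following properties:
\begin{enumerate}
\item[(i)] It contains every Laplace mixture.
\item[(ii)] For $N=1$, it contains every integrable $J$ such that $J(z)$ and $J(-z)$ are completely monotone on $(0,\infty)$.
\item[(iii)] If a probability density is scale-monotone, then $1/M$ is concave on $\inte\I$. In particular, $\I\ne\R^N$.
\end{enumerate}
\end{theorem}

\begin{example}\label{ex:Bessel}
The Bessel kernel with Fourier transform $(1+|\xi|^2)^{-\sigma}$, $\sigma>0$, is scale-monotone if and only if $\sigma\le1$. Indeed, it is a Laplace kernel for $\sigma=1$. For $\sigma<1$ it is a Laplace mixture, because
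\[
(1+|\xi|^2)^{-\sigma}=\frac{\sin\pi\sigma}{\pi}\int_1^\infty\frac{(t-1)^{-\sigma}}{t+|\xi|^2}\dd t.
\]
For $\sigma>1$, the function $1/M(\mu)=(1-|\mu|^2)^\sigma$ is not concave on the unit ball.
\end{example}

\subsubsection{Persistence and spreading}

Theorem~\ref{thm:mono}(i) and the results of \cite{VX} recalled above give the following.

\begin{corollary}
Assume (J), (A), (Q) and (R), and let every $J_i$ be scale-monotone. Then $\lambda'(L)$ and $\lambda^*(L)$ are nondecreasing. If $\lambda^*(L_0)>0$, then on $[L_0,\infty)$ the sets $\W_L$ increase, and the speeds $c_L^*(e)$ and $c_{{\rm FG},L}(e)$ are nondecreasing for every $e$.
\end{corollary}

For these systems, the limits computed in \cite{VX} are therefore the infimum and the supremum over all periods.

\subsection{Proofs}

\subsubsection{Auxiliary results}

The first lemma collects standard facts; compare \cite[Section~2]{VX}.

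\begin{lemma}\label{lem:basic}
Assume (J$_0$) and (A), and let $\mu\in\I$.
\begin{enumerate}
\item[(i)] If $\Lo_{L,\mu}\phi\ge\lambda\phi$ for some $\phi\in X^{++}$, then $\lambda_L(\mu)\ge\lambda$. Moreover, $\lambda_L$ is convex and $\lambda_L\ge s^*$.
\item[(ii)] For $\lambda>s^*$, let $W_\lambda(x)=((\lambda+1)I-A(x))^{-1}$. Then $\varrho=r(W_\lambda\K_{L,\mu})$ is a positive eigenvalue with an eigenfunction in $X^{++}$. The numbers $\lambda_L(\mu)-\lambda$ and $\varrho-1$ have the same sign.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\Lo_{L,\mu}\varphi\le\tilde\lambda\varphi$ with $\varphi\in X^{++}$. Scale $\phi$ so that it touches $\varphi$ from below. Evaluation at the contact point gives $\lambda\le\tilde\lambda$. Dropping the convolution gives $(A(x)-I)\varphi\le\tilde\lambda\varphi$, and hence $\tilde\lambda\ge s(x)$. Convexity follows by applying H\"older's inequality to geometric means of test functions.

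(ii) Convolution with an integrable function is compact on $X$, and $W_\lambda$ has positive entries. By (J$_0$), some power of $W_\lambda\K_{L,\mu}$ is strongly positive. The Krein--Rutman theorem \cite[Section~19]{Dei} provides the eigenfunction $\phi$. It satisfies
\[
(\Lo_{L,\mu}-\lambda)\phi=(1-\varrho^{-1})\K_{L,\mu}\phi.
\]
Since $\K_{L,\mu}\phi\in X^{++}$, the last assertion follows from (i) and the definition of $\lambda_L$.
\end{proof}

For one kernel $J$ and continuous periodic scalar functions $v\ge0$ and $\theta$, set
\[
\mathcal E_{J,\mu}[v,\theta](L)=\bigl\langle ve^{L\theta},\K_{L,\mu}(ve^{-L\theta})\bigr\rangle.
\]

\begin{lemma}\label{lem:cell}
A kernel $J$ is scale-monotone if and only if all the functions $\mathcal E_{J,0}[v,\theta]$ are nondecreasing. In that case, all the functions $\mathcal E_{J,\mu}[v,\theta]$ with $\mu\in\I$ are nondecreasing.
\end{lemma}

\begin{proof}
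Let $\chi(x)=\mu\cdot x+\theta(x)$. Since $J(z)e^{\mu\cdot z}$ is integrable, dominated convergence gives
\[
n^{-N}E_J[v\mathbf 1_{[0,n]^N},\chi](L)\longrightarrow\mathcal E_{J,\mu}[v,\theta](L)\qquad(n\to\infty).
\]
This proves the direct assertions. Conversely, let $v\ge0$ and $\chi$ be continuous with compact support, and let $\tilde v,\tilde\chi$ be their $R$-periodic extensions. Then
\[
R^N\mathcal E_{J,0}\bigl[\tilde v(R\,\cdot),R^{-1}\tilde\chi(R\,\cdot)\bigr](RL)\longrightarrow E_J[v,\chi](L)\qquad(R\to\infty).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:identity}
Let $J=G_{\Sigma,b}$. Let $v\ge0$ and $\theta$ be continuous and periodic, with $v\not\equiv0$. Put
\[
P_L=1-L^{-2}\nabla\cdot\Sigma\nabla+L^{-1}b\cdot\nabla.
\]
Define periodic functions $\alpha>0$ and $\vartheta$ by
\begin{equation}\label{eq:polar}
P_L(\alpha e^{-\vartheta})=ve^{-L\theta},\qquad P_L^*(\alpha e^{\vartheta})=ve^{L\theta}.
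\end{equation}
Then
\begin{equation}\label{eq:identity}
\frac L2\frac{\mathrm d}{\mathrm dL}\mathcal E_{J,0}[v,\theta]
=\int_{\T^N}\Bigl[\frac{\nabla\alpha\cdot\Sigma\nabla\alpha}{L^2}
+v\alpha\,(L\theta-\vartheta)\sinh(L\theta-\vartheta)\Bigr]\dd x\ \ge0.
\end{equation}
\end{lemma}

\begin{proof}
We have $\K_{L,0}=P_L^{-1}$. Write $f=ve^{-L\theta}$, $g=ve^{L\theta}$, $\phi=P_L^{-1}f$ and $\psi=(P_L^*)^{-1}g$. The functions $\phi$ and $\psi$ are positive and belong to $W^{2,p}(\T^N)$ for all $p<\infty$. Thus $\phi=\alpha e^{-\vartheta}$ and $\psi=\alpha e^\vartheta$ define $\alpha$ and $\vartheta$. Differentiating $\mathcal E=\langle g,P_L^{-1}f\rangle$ yields
\[
L\mathcal E'=\int L\theta\,(g\phi-f\psi)+\frac2{L^2}\int\nabla\psi\cdot\Sigma\nabla\phi+\frac1L\int\psi\,b\cdot\nabla\phi.
\]
In terms of $\alpha$ and $\vartheta$,
\[
\nabla\psi\cdot\Sigma\nabla\phi=\nabla\alpha\cdot\Sigma\nabla\alpha-\alpha^2\nabla\vartheta\cdot\Sigma\nabla\vartheta,
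\qquad\int\psi\,b\cdot\nabla\phi=-\int\alpha^2b\cdot\nabla\vartheta.
\]
Moreover,
\[
g\phi-f\psi=\phi P_L^*\psi-\psi P_L\phi
=-2L^{-2}\nabla\cdot(\alpha^2\Sigma\nabla\vartheta)-L^{-1}b\cdot\nabla\alpha^2,
\]
and therefore
\[
\int\vartheta\,(g\phi-f\psi)=\frac2{L^2}\int\alpha^2\nabla\vartheta\cdot\Sigma\nabla\vartheta+\frac1L\int\alpha^2b\cdot\nabla\vartheta.
\]
Combining these formulas gives
\[
L\mathcal E'=\frac2{L^2}\int\nabla\alpha\cdot\Sigma\nabla\alpha+\int(L\theta-\vartheta)(g\phi-f\psi).
\]
Finally, $g\phi-f\psi=2v\alpha\sinh(L\theta-\vartheta)$.
\end{proof}

\subsubsection{The cone of kernels}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:cone}}]
The energy \eqref{eq:energy} is linear and continuous in $J\in L^1$, so the cone is convex and closed. Part~(i) follows from Lemmas~\ref{lem:cell} and~\ref{lem:identity}.

For $N=1$ and $b\ne0$, the kernel $G_{\Sigma,b}$ converges in $L^1$, as $\Sigma\to0$, to the one-sided exponential density with mean $b$. By Bernstein's theorem, the kernels in (ii) are superpositions of such densities. This proves (ii).

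For (iii), fix $\mu\in\inte\I$ and $k\in\Z^N\setminus\{0\}$. For small $\varepsilon$, choose a periodic $\theta$ such that
\[
p(x):=\mu+\nabla\theta(x)=\mu+\varepsilon k\cos(2\pi k\cdot x),
\]
and let $v=1/M(p)$. As $L\to0$, the Riemann--Lebesgue lemma gives $\mathcal E_{J,\mu}[v,\theta](L)\to M(\mu)(\int v)^2$. As $L\to\infty$, the limit is $\int v^2M(p)=\int v$. Here we use dominated convergence, with majorant $CJ(z)\sum_\pm e^{(\mu\pm\varepsilon k)\cdot z}$. Lemma~\ref{lem:cell} now yields
\[
\int_{\T^N}\frac{\dd x}{M(p(x))}\le\frac1{M(\mu)}.
\]
Letting $\varepsilon\to0$ shows that $k\cdot D^2(1/M)(\mu)k\le0$ for all $k\in\Z^N$. Thus $1/M$ is concave. A positive concave function on $\R^N$ is constant, whereas $M$ is strictly convex. Hence $\I\ne\R^N$.
\end{proof}

\subsubsection{Comparison of two periods}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:mono}}]
Conjugating by $D^{1/2}$, we may assume that $A$ is symmetric. Put $\lambda=\lambda_L(\mu)$. If $\lambda=s^*$, both assertions follow from Lemma~\ref{lem:basic}(i). Suppose that $\lambda>s^*$.

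\smallskip\noindent Step 1. A functional that increases with the period.
Lemma~\ref{lem:basic}(ii) gives $\phi\in X^{++}$ with $\Lo_{L,\mu}\phi=\lambda\phi$. The same argument for the reflected kernels gives $\psi\in X^{++}$ and $\varrho'>0$ with $\K_{L,\mu}^*\psi=\varrho'W_\lambda^{-1}\psi$. Pairing with $\phi$ shows that $\varrho'=1$, so $\Lo_{L,\mu}^*\psi=\lambda\psi$.

Set $v=\sqrt{\phi\psi}$. For $\theta\in X$ and $\ell>0$, define
\[
F_\ell(\theta)=\bigl\langle ve^{\ell\theta},\Lo_{\ell,\mu}(ve^{-\ell\theta})\bigr\rangle.
\]
The symmetry of $A$ gives
\begin{equation}\label{eq:F}
F_\ell(\theta)=\sum_i\mathcal E_{J_i,\mu}[v_i,\theta_i](\ell)-\|v\|_2^2
+\sum_{i,j}\int_{\T^N}a_{ij}v_iv_j\cosh\bigl(\ell(\theta_i-\theta_j)\bigr).
\end{equation}
Every term is nondecreasing in $\ell$, by Lemma~\ref{lem:cell} and because $a_{ij}\ge0$ for $i\ne j$.

\smallskip\noindent Step 2. A lower bound at period $L$.
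Given $\theta$, write $ve^{-L\theta}=\phi e^g$, so that $ve^{L\theta}=\psi e^{-g}$. Let $\mathcal N=\Lo_{L,\mu}-\lambda$. In $\langle\psi e^{-g},\mathcal N(\phi e^g)\rangle$, the function $g$ enters through the factors $e^{g_i(y)-g_i(x)}$ and $e^{g_j(x)-g_i(x)}$, $i\ne j$. Their coefficients are nonnegative. The inequality $e^t\ge1+t$ therefore gives
\[
F_L(\theta)-\lambda\|v\|_2^2
\ge\langle\psi,\mathcal N\phi\rangle+\langle\psi,\mathcal N(\phi g)\rangle-\langle\psi g,\mathcal N\phi\rangle=0.
\]

\smallskip\noindent Step 3. An upper bound at period $L'$.
Let $\varphi\in X^{++}$ satisfy $\Lo_{L',\mu}\varphi\le\tilde\lambda\varphi$, and choose $\theta$ so that $ve^{-L'\theta}=\varphi$. Steps 1 and 2 give
\begin{equation}\label{eq:chain}
\lambda\|v\|_2^2\le F_L(\theta)\le F_{L'}(\theta)\le\tilde\lambda\|v\|_2^2.
\end{equation}
Taking the infimum over $\tilde\lambda$ proves (i).

\smallskip\noindent Step 4. The case of equality.
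Suppose that the kernels are Laplace mixtures and that $\lambda_{L'}(\mu)=\lambda$. We may take for $\varphi$ the eigenfunction at period $L'$. Then equality holds in \eqref{eq:chain}, so each term of \eqref{eq:F} is constant on $[L,L']$.

Fix $i$. When $G_{\Sigma,b}(z)e^{\mu\cdot z}$ is integrable, it is a multiple of another Laplace kernel, as one sees by conjugating the differential operator. Thus $J_i(z)e^{\mu\cdot z}$ is a positive superposition of Laplace kernels. For at least one of them, say $G_{\Sigma,b}$, the expression \eqref{eq:identity} with $(v,\theta)=(v_i,\theta_i)$ vanishes at some $\ell\in(L,L')$.

Hence $\alpha$ is constant and $\vartheta=\ell\theta_i$. Now \eqref{eq:polar} reads
\[
e^\vartheta P_\ell e^{-\vartheta}=v_i/\alpha=e^{-\vartheta}P_\ell^*e^\vartheta.
\]
The two outer expressions differ by $2\ell^{-2}\nabla\cdot\Sigma\nabla\vartheta$. Therefore $\vartheta$ is constant, and so is $v_i$. It follows that $\varphi$ is constant, and the eigenvalue equation shows that $A(x)\varphi$ does not depend on $x$.
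\end{proof}

\section{Necessity of the conditions}\label{sec:nec}

In this section all types have the same kernel $J$. We assume (J$_0$) and $0\in\inte\I$, so that all speeds are finite. We call a system persistent if $\lambda^*(L)>0$ for every $L>0$.

\subsection{Main results}

\subsubsection{The kernel}

\begin{theorem}\label{thm:iff}
The following statements are equivalent:
\begin{enumerate}
\item[(i)] $J$ is scale-monotone.
\item[(ii)] For every $m$, every $A$ satisfying (A) and (R), and every $\mu\in\I$, the function $L\mapsto\lambda_L(\mu)$ is nondecreasing.
\item[(iii)] For every such persistent system and every $e$, the speed $c_L^*(e)$ is nondecreasing in $L$.
\item[(iv)] For every such persistent system, $\W_L\subset\W_{L'}$ whenever $L<L'$.
\end{enumerate}
\end{theorem}

\subsubsection{The coupling}

\begin{theorem}\label{thm:coupling}
Let $B$ be a constant cooperative irreducible matrix that does not satisfy (R). Then there are continuous periodic functions $a_1,\dots,a_m$ and periods $L_1<L_2$ such that the system with $A=B+\diag(a_1,\dots,a_m)$ is persistent and $\W_{L_1}\not\subset\W_{L_2}$.
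\end{theorem}

Thus, for a scale-monotone kernel and a constant mutation matrix, the speeds are monotone for all growth rates exactly when that matrix is reversible.

\subsection{Proofs}

Let $e$ be plus or minus the first coordinate vector, with the sign chosen so that $e\cdot\nabla M(0)\ge0$. Strict convexity of $M$ gives
\begin{equation}\label{eq:mu}
e\cdot\nabla M(te)>0\quad\text{and}\quad M(te)>M(0)\qquad\text{if }t>0,\ te\in\inte\I.
\end{equation}
We will use that the spectral radius is continuous on compact operators in the norm topology \cite[Chapter~IV, Section~3]{Kato}.

\subsubsection{From eigenvalues to spreading sets}

\begin{lemma}\label{lem:speed}
Assume (A), and let $\mu\in\inte\I$ satisfy
\begin{equation}\label{eq:reverse}
\lambda_{L_1}(\mu)>\max\{\lambda_{L_2}(\mu),\lambda_{L_1}(0)\}.
\end{equation}
Then there is a continuous periodic scalar function $h$ such that the system with matrix $A+hI$ is persistent and $\W_{L_1}\not\subset\W_{L_2}$.
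\end{lemma}

\begin{proof}
Let $x_0$ be a subgradient of $\lambda_{L_1}$ at $\mu$. By \eqref{eq:reverse}, $\mu\cdot x_0>0$. Add a constant multiple of $I$ to $A$ so that $\lambda_{L_1}(\mu)=\mu\cdot x_0$. Then $x_0\in\W_{L_1}$. Choose $\lambda_0$ with
\[
\max\{0,\lambda_{L_2}(\mu)\}<\lambda_0<\mu\cdot x_0.
\]
In particular, $x_0\notin\W_{L_2}$ and $s^*<\lambda_0$. If $s^*>0$, the system is persistent and we are done.

Otherwise, take a continuous periodic $h_n\ge0$ supported in balls of radius $1/n$ about a maximum point of $s$ and its translates. Let it attain its maximum $\lambda_0/2-s^*$ at the centers. For $A+h_nI$ the new value of $s^*$ is $\lambda_0/2$, so this system is persistent. Since $h_n\ge0$, we still have $x_0\in\W_{L_1}$.

The new matrices $W^{(n)}_{\lambda_0}$ are uniformly bounded and agree with $W_{\lambda_0}$ outside the small balls. Hence $\K_{L_2,\mu}W^{(n)}_{\lambda_0}\to\K_{L_2,\mu}W_{\lambda_0}$ in norm on $X$. By Lemma~\ref{lem:basic}(ii), the inequality $\lambda_{L_2}(\mu)<\lambda_0$ persists for large $n$.
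\end{proof}

\subsubsection{The kernel}

The difficulty is that a prescribed phase $\chi$ need not come from an eigenfunction. We encode it in an auxiliary discrete variable, the level, and then translate the configuration in both space and level.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:iff}}]
Theorem~\ref{thm:mono} shows that (i) implies (ii). The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(iv) follow from the definitions.

Suppose that (i) fails. Then there are $\ell_1<\ell_2$ and a configuration $\Gamma_0$ for which
\[
\Delta[\Gamma_0]:=E_J[\Gamma_0](\ell_1)-E_J[\Gamma_0](\ell_2)>0.
\]
Fix $\mu=\rho e\in\inte\I$ with $\rho>0$. By Lemma~\ref{lem:speed}, it suffices to construct a symmetric $A$ satisfying (A) and \eqref{eq:reverse} for some $L_1<L_2$. Write $J_\ell=\ell^NJ(\ell\,\cdot)$.

\smallskip\noindent Step 1. Cancellation of the flux.
For $\Gamma=(v,\chi)$, put $\eta(x)=\chi(x)-\mu\cdot x$ and
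\[
\Phi[\Gamma]=\iint J_{\ell_1}(x-y)e^{\ell_1(\chi(x)-\chi(y))}\bigl(\eta(x)-\eta(y)\bigr)v(x)v(y)\dd x\dd y.
\]
Fix $C_0>|\Phi[\Gamma_0]|$ and $0<\gamma<\Delta[\Gamma_0]$. Choose $0<\kappa<\rho$ with $p_\pm=(\rho\pm\kappa)e\in\inte\I$, and let
\[
\Gamma_\pm=\bigl(S^{-N/2}\mathbf 1_{[0,S]^N},\ p_\pm\cdot x\bigr).
\]
As $S\to\infty$, the energy of $\Gamma_\pm$ tends to $M(p_\pm)$ at every scale, and
\[
\Phi[\Gamma_\pm]\longrightarrow\pm\kappa\ell_1^{-1}e\cdot\nabla M(p_\pm).
\]
By \eqref{eq:mu}, we can fix $c_0>0$ and $S$ such that
\[
\pm\Phi[\Gamma_\pm]>c_0,\qquad|\Delta[\Gamma_\pm]|<\gamma c_0/C_0.
\]

All these strict inequalities survive bounded approximation in measure. We may therefore assume that the three configurations are layered with a common step $\delta>0$. This means that $v=\sum_{n\in\Z}v_n$ is a finite sum of nonnegative continuous functions with disjoint compact supports, and that $\eta=\delta n$ on the support of $v_n$.

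Multiply the function $v$ in one of $\Gamma_\pm$ by a suitable $\sqrt t$, with $0\le t<C_0/c_0$, and discard the other one. Together with $\Gamma_0$, this gives two layered configurations, with layers $v^1_n$ and $v^2_n$. Their total flux $\Phi$ is zero, and their total $\Delta$ is positive.

Define the finitely supported sequences
\begin{equation}\label{eq:T}
T_\ell(k)=\sum_{j=1}^2\sum_n\iint J_\ell(x-y)e^{\ell\mu\cdot(x-y)}v^j_{n+k}(x)v^j_n(y)\dd x\dd y.
\end{equation}
The total energy is $E(\ell)=\sum_kT_\ell(k)e^{\ell\delta k}$. We have arranged that
\begin{equation}\label{eq:balanced}
E(\ell_1)>E(\ell_2),\qquad\sum_kk\,T_{\ell_1}(k)e^{\ell_1\delta k}=0.
\end{equation}

\smallskip\noindent Step 2. Finitely many levels.
Choose $K\ge1$ such that $T_\ell(k)=0$ for $|k|>K$. For $n_0\ge2K$, consider the nonnegative matrices
\[
\mathbf T_\ell=\bigl(T_\ell(n-n')\bigr)_{|n|,|n'|<n_0}.
\]
The test vector $(e^{-\ell_2\delta n})_n$ gives $r(\mathbf T_{\ell_2})\le E(\ell_2)$.

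By \eqref{eq:balanced}, $P(k)=T_{\ell_1}(k)e^{\ell_1\delta k}/E(\ell_1)$ is a probability distribution with mean zero. Let $f(n)=(n_0-|n|)_+$. If $|n|\ge K$, then $f$ is convex on $[n-K,n+K]$, and Jensen's inequality gives $\sum_kP(k)f(n-k)\ge f(n)$. If $|n|<K$, this sum is at least $f(n)-K\ge(1-2K/n_0)f(n)$. The test vector $(f(n)e^{-\ell_1\delta n})_n$ therefore gives
\[
r(\mathbf T_{\ell_1})\ge(1-2K/n_0)E(\ell_1).
\]
Fix $n_0$ so large that $r(\mathbf T_{\ell_1})>r(\mathbf T_{\ell_2})$.

\smallskip\noindent Step 3. A translation-invariant operator.
For large $R$, let $\tilde v^j_n$ be the $R$-periodic extension of $v_n^j$. Define $\mathbf T^R_{\ell,\mu'}$ as above, with $v^j_n(y)$ replaced by $\tilde v^j_n(y)$ and $\mu$ by $\mu'$ in \eqref{eq:T}. Since $J(z)e^{\mu\cdot z}$ is integrable, $\mathbf T^R_{\ell,\mu}\to\mathbf T_\ell$ as $R\to\infty$. Fix $R$ such that $r(\mathbf T^R_{\ell_1,\mu})>r(\mathbf T^R_{\ell_2,\mu})$.

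Let $K_{\ell,\mu'}$ be convolution with $J_\ell(z)e^{\ell\mu'\cdot z}$ on continuous $R$-periodic functions. After the change of variable $x\mapsto x/R$, it becomes $\K_{R\ell,\mu'}$. For $t_0>0$ and $f=(f_n)_{|n|<n_0}$, define
\begin{equation}\label{eq:calT}
(\mathcal T_{\ell,\mu'}f)_n=t_0K_{\ell,\mu'}f_n
+\sum_{j,l}\int_{[0,R]^N}\tilde v^j_{n+l}(\cdot-y)\,
K_{\ell,\mu'}\Bigl[\sum_{n'}\tilde v^j_{n'+l}(\cdot-y)f_{n'}\Bigr]\dd y.
\end{equation}
Only finitely many $l\in\Z$ contribute. This operator is positive and compact. It maps constant vectors to constant vectors, through the matrix $t_0M(\mu')I+\mathbf T^R_{\ell,\mu'}$. The norms of the powers of a positive operator are attained at the constant vector $\mathbf 1$. Hence
\[
r(\mathcal T_{\ell,\mu'})=t_0M(\mu')+r(\mathbf T^R_{\ell,\mu'}).
\]
Since $M(\mu)>M(0)$, a large $t_0$ gives
\begin{equation}\label{eq:three}
r(\mathcal T_{\ell_1,\mu})>\max\{r(\mathcal T_{\ell_2,\mu}),r(\mathcal T_{\ell_1,0})\}.
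\end{equation}

\smallskip\noindent Step 4. Realization by finitely many types.
The integrand in \eqref{eq:calT} depends continuously on $y$ in the operator norm. Thus \eqref{eq:three} remains true when the integral is replaced by a Riemann sum of sufficiently small mesh $h$. The resulting operator has the form $w^{\mathsf T}K_{\ell,\mu'}w$. Here $w(x)$ is a nonnegative continuous matrix, whose columns $w_n(x)$ are indexed by the levels. Its rows are of two kinds:
\begin{itemize}
\item one row $\bigl(h^{N/2}\tilde v^j_{n+l}(x-y)\bigr)_n$ for each $j$, each $l$ and each grid point $y$;
\item one row $(\sqrt{t_0}\,\delta_{nn'})_n$ for each level $n'$.
\end{itemize}
We take these rows as the types, and let $m$ be their number. Note that $r(w^{\mathsf T}K_{\ell,\mu'}w)=r(ww^{\mathsf T}K_{\ell,\mu'})$.

The layers have disjoint supports, so at each $x$ every row has at most one nonzero entry. The columns $w_n(x)$ are therefore orthogonal, and
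\[
(ww^{\mathsf T}+\varepsilon I)^{-1}=\frac1\varepsilon\Bigl(I-\sum_n\frac{w_nw_n^{\mathsf T}}{\varepsilon+|w_n|^2}\Bigr)
\]
has nonpositive off-diagonal entries. Put
\[
C(x)=(ww^{\mathsf T}+\varepsilon I)^{-1}-\varepsilon'\mathbf 1\mathbf 1^{\mathsf T},
\]
taking first $\varepsilon>0$ and then $\varepsilon'>0$ small. This matrix is symmetric and positive definite, with negative off-diagonal entries. Its inverse is uniformly close to $ww^{\mathsf T}$. By \eqref{eq:three}, there is $\varrho>0$ such that
\[
r(C^{-1}K_{\ell_1,\mu})>\varrho>\max\{r(C^{-1}K_{\ell_2,\mu}),r(C^{-1}K_{\ell_1,0})\}.
\]

Finally, let $A(x)=I-\varrho\,C(Rx)$ and $L_k=R\ell_k$. Then $A$ is symmetric and satisfies (A). Moreover, $s^*<0$ and $W_0(x)=\varrho^{-1}C(Rx)^{-1}$. Lemma~\ref{lem:basic}(ii) gives
\[
\lambda_{L_1}(\mu)>0>\max\{\lambda_{L_2}(\mu),\lambda_{L_1}(0)\}.
\]
This is \eqref{eq:reverse}, so (iv) fails.
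\end{proof}

\subsubsection{The coupling}

Let $B$ be a constant cooperative irreducible matrix. Let $\beta$ be its Perron root, and let $\phi,\psi$ be its right and left Perron vectors. Normalize them so that the numbers $q_i=\phi_i\psi_i$ add up to one. Put
\[
\mathsf G=\diag(\phi)^{-1}(B-\beta I)\diag(\phi),\qquad(a,a')_q=\sum_iq_i\overline{a_i}a_i'.
\]
Then $\mathsf G$ is an irreducible Markov generator with invariant law $q$. The subspace $H_0=\{a\in\mathbb C^m:(\mathbf 1,a)_q=0\}$ is invariant under $\mathsf G$. The eigenvalues of $\mathsf G$ on $H_0$ have negative real parts.

\begin{lemma}\label{lem:weak}
Let $a\in\mathbb C^m$, $g(x)=\Re(ae^{2\pi\ii x_1})$ and $A=B+\varepsilon\diag g(x)$. Put $\omega=M(\mu)-M(\mu-2\pi\ii e_1/L)$. For fixed $L$, as $\varepsilon\to0$,
\[
\lambda_L(\mu)=\beta-1+M(\mu)+\frac{\varepsilon^2}2\Re\bigl(a,(\omega-\mathsf G)^{-1}a\bigr)_q+O(\varepsilon^3),
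\]
locally uniformly for $\mu\in\inte\I$.
\end{lemma}

\begin{proof}
After conjugation by $\diag(\phi)$, the operator $\Lo_{L,\mu}$ becomes $\beta-1+M(\mu)+\mathcal N+\varepsilon\diag g$, where $\mathcal N=\K_{L,\mu}-M(\mu)+\mathsf G$. Since $J$ is a density, $|M(\mu+\ii\xi)|<M(\mu)$ for $\xi\ne0$. Thus $\mathcal N$ is invertible on every nonzero Fourier mode, and also on the constants in $H_0$.

The function $\varphi_1=\Re\bigl((\omega-\mathsf G)^{-1}ae^{2\pi\ii x_1}\bigr)$ solves $\mathcal N\varphi_1=-g$. The mean of $g\varphi_1$ with respect to $q$ and $\mathrm dx$ is
\[
\lambda_2=\tfrac12\Re\bigl(a,(\omega-\mathsf G)^{-1}a\bigr)_q.
\]
Hence $\mathcal N\varphi_2=\lambda_2\mathbf 1-g\varphi_1$ has a solution that is a trigonometric polynomial. The positive function $\varphi=\mathbf 1+\varepsilon\varphi_1+\varepsilon^2\varphi_2$ satisfies
\[
\mathcal N\varphi+\varepsilon g\varphi=\varepsilon^2\lambda_2\varphi+O(\varepsilon^3).
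\]
The definition of $\lambda_L$ and Lemma~\ref{lem:basic}(i) give the expansion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:coupling}}]
We claim that $\mathsf G^{-2}$ is not self-adjoint on $H_0$. Otherwise $\mathsf G^2$ would be self-adjoint there. It would be positive definite, since $\mathsf G$ has no purely imaginary eigenvalue on $H_0$. Then $-\mathsf G$, whose spectrum lies in the open right half-plane, would be its principal square root, and so would be self-adjoint. As $\mathsf G\mathbf 1=0$, this would give $q_i\mathsf G_{ij}=q_j\mathsf G_{ji}$. That is (R) with $D=\diag(\psi_i/\phi_i)$, a contradiction.

Hence there is $a\in H_0$ with $\Im(a,\mathsf G^{-2}a)_q\ne0$. Fix $\mu=\rho e\in\inte\I$ with $\rho>0$. By \eqref{eq:mu}, $\partial_1M(\mu)\ne0$. As $L\to\infty$, we have $\omega=2\pi\ii\,\partial_1M(\mu)/L+O(L^{-2})$, and therefore
\[
\Re\bigl(a,(\omega-\mathsf G)^{-1}a\bigr)_q
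=-\Re(a,\mathsf G^{-1}a)_q+\frac{2\pi\,\partial_1M(\mu)}L\Im(a,\mathsf G^{-2}a)_q+O(L^{-2}).
\]
Replacing $a$ by $\bar a$ reverses the sign of the coefficient of $1/L$, so we may take that coefficient positive. Choose $L_1$ large, $L_2=2L_1$, and then $\varepsilon$ small. Lemma~\ref{lem:weak} and the inequality $M(\mu)>M(0)$ give \eqref{eq:reverse}. Lemma~\ref{lem:speed} completes the proof.
\end{proof}

\section{Scalar equations}\label{sec:scalar}

We now show that, for the usual kernels outside the cone, one type is enough to destroy monotonicity.

\subsection{Main results}

Let $N=m=1$ and $A=a(x)$. Suppose that $J$ is even, satisfies (J), and has $0\in\inte\I$. Write $c_L=c_L^*(1)$, and let $\widehat J$ be the Fourier transform of $J$. In this case $\lambda^*(L)=\lambda'(L)$ by \cite[Proposition~2.6]{VX}.

Let $\widehat\lambda(\mu)$ be the generalized principal eigenvalue of $\varphi\mapsto M(\mu)\int_\T\varphi-\varphi+a\varphi$, and put
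\[
\overline\lambda(\mu)=\inf_{\theta\in C^1(\T)}\sup_x\bigl[M(\mu+\theta'(x))-1+a(x)\bigr].
\]
Call the habitat $a$ viable if both functions have a positive minimum. For viable habitats, \cite[Theorem~5.5]{VX} states that
\[
c_0:=\lim_{L\to0}c_L=\inf_{\rho>0}\frac{\widehat\lambda(\rho)}\rho,\qquad
c_\infty:=\lim_{L\to\infty}c_L=\inf_{\rho>0}\frac{\overline\lambda(\rho)}\rho.
\]

\begin{theorem}\label{thm:scalar}
Under these assumptions, the following hold:
\begin{enumerate}
\item[(i)] $\lambda^*(L)$ is nondecreasing for every habitat if and only if $\widehat J$ is nonincreasing on $(0,\infty)$.
\item[(ii)] $c_0\le c_\infty$ for every viable habitat if and only if $1/M$ is concave on $\I$.
\item[(iii)] If $\I=\R$, the ratio $c_0/c_\infty$ is unbounded over viable habitats.
\item[(iv)] If $\I=\R$, then for every $n$ there are a positive habitat $a=\gamma+\varepsilon\cos2\pi x$ and periods $L_1<\dots<L_{2n+1}$ such that
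\[
c_{L_{2j}}>\max\{c_{L_{2j-1}},c_{L_{2j+1}}\}\qquad(1\le j\le n).
\]
\end{enumerate}
\end{theorem}

\begin{example}
For the Gaussian kernel, and for the Bessel kernels of Example~\ref{ex:Bessel} with $\sigma>1$, fragmentation never helps persistence, yet it can accelerate invasion. Consider the Bessel kernels with $\sigma>1/2$ and the kernels $Ce^{-|z|^\alpha}$ with $\alpha\ge1$. Within these two families, the scalar speed is monotone for all habitats exactly when the kernel is scale-monotone, that is, for $\sigma\le1$ and for $\alpha=1$.
\end{example}

\subsection{Proofs}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:scalar}}]
(i) For $\lambda>s^*$, the number $r(W_\lambda\K_{L,0})$ is the largest eigenvalue of the self-adjoint operator $W_\lambda^{1/2}\K_{L,0}W_\lambda^{1/2}$ on $L^2(\T)$. The Fourier multipliers of $\K_{L,0}$ are $\widehat J(2\pi k/L)$. If $\widehat J$ is nonincreasing on $(0,\infty)$, this eigenvalue is nondecreasing in $L$. Lemma~\ref{lem:basic} then gives the monotonicity of $\lambda_L(0)$. Conversely, Lemma~\ref{lem:weak} shows that monotonicity forces $(1-\widehat J(2\pi/L))^{-1}$ to be nondecreasing in $L$.

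\smallskip\noindent
(ii) For $\lambda>\max a-1$, the test function $(\lambda+1-a)^{-1}$ shows that
\begin{equation}\label{eq:avg}
\widehat\lambda(\mu)-\lambda\quad\text{has the sign of}\quad M(\mu)\int_\T\frac{\dd x}{\lambda+1-a}-1.
\end{equation}
Suppose that $1/M$ is concave, and let $\lambda>\overline\lambda(\mu)$. There is a continuous periodic $p$ with mean $\mu$ such that $M(p)<\lambda+1-a$. By Jensen's inequality,
\[
\int_\T\frac{\dd x}{\lambda+1-a}<\int_\T\frac{\dd x}{M(p)}\le\frac1{M(\mu)}.
\]
Thus $\widehat\lambda\le\overline\lambda$, and $c_0\le c_\infty$.

Suppose instead that $1/M$ is not concave. This function is even and continuous on $\I$, and $(1/M)''(0)<0$. Hence $(1/M)''(\rho)>0$ at some interior point $\rho>0$. Let $p=\rho+\varepsilon\cos2\pi x$ and $a=1-M(p)$. For small $\varepsilon>0$, the definition of $\overline\lambda$ and \eqref{eq:avg} give
\[
\overline\lambda(\rho)\le0<\widehat\lambda(\rho).
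\]
Let $c$ be a subgradient of the convex function $\widehat\lambda$ at $\rho$, and add the constant $c\rho-\widehat\lambda(\rho)$ to $a$. The new habitat satisfies $\inf_t\widehat\lambda(t)/t=c>\overline\lambda(\rho)/\rho$. As $\varepsilon\to0$, we have $c\to M'(\rho)$, and the new habitat tends uniformly to
\begin{equation}\label{eq:gamma}
\gamma(\rho):=1-M(\rho)+\rho M'(\rho)>0.
\end{equation}
It is therefore positive for small $\varepsilon$, and it is viable because $M\ge1$. For this habitat, $c_0>c_\infty$.

\smallskip\noindent
(iii) Given $\rho>0$, take a continuous periodic $p\ge0$ with mean $\rho$ that vanishes on $[0,1/2]$. Put $a=3-M(p)$. Then $a\le2$, with equality on $[0,1/2]$. By \eqref{eq:avg}, $\widehat\lambda(t)\ge1+M(t)/2$. Also $\overline\lambda\ge2$ and $\overline\lambda(\rho)=2$. Thus $a$ is viable, and
\[
c_\infty\le\frac2\rho,\qquad c_0\ge\inf_{t>0}\frac{1+M(t)/2}t>0.
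\]
The last bound does not depend on $\rho$, which is arbitrary.

\smallskip\noindent
(iv) Fix $\rho>0$ and take $\gamma=\gamma(\rho)$ from \eqref{eq:gamma}. The function $t\mapsto(\gamma-1+M(t))/t$ has its unique minimum $M'(\rho)$ at $t=\rho$. For $a=\gamma+\varepsilon\cos2\pi x$, we have $|\lambda_L(t)-(\gamma-1+M(t))|\le\varepsilon$. The minimizing weights therefore tend to $\rho$ as $\varepsilon\to0$, and Lemma~\ref{lem:weak} gives
\begin{equation}\label{eq:cexp}
c_L=M'(\rho)+\frac{\varepsilon^2}{2\rho M(\rho)}\Re\frac1{1-f_\rho(2\pi z_\rho/L)}+o(\varepsilon^2).
\end{equation}
Here $z_\rho=M'(\rho)/M(\rho)$ is the mean of a random variable $Z_\rho$ with density $J(z)e^{\rho z}/M(\rho)$, and $f_\rho(\xi)=\mathbb E\,e^{-\ii\xi Z_\rho/z_\rho}$.

The variance of $Z_\rho/z_\rho$ equals $-\frac{\mathrm d}{\mathrm d\rho}(1/z_\rho)$, which is integrable on $(1,\infty)$. Hence it tends to zero along some sequence $\rho\to\infty$. Along this sequence, $f_\rho(\xi)\to e^{-\ii\xi}$ locally uniformly.

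At each odd multiple of $\pi$, the quantity $\Re(1-f_\rho)^{-1}$ tends to $1/2$. For each $j\ge1$, the intermediate value theorem gives points $\xi\to2\pi j$ at which $f_\rho(\xi)$ is real. At these points $f_\rho(\xi)<1$ and $f_\rho(\xi)\to1$, so $\Re(1-f_\rho)^{-1}\to\infty$.

Fix a large $\rho$ in the sequence. We obtain $2n+1$ points of $[\pi,(2n+1)\pi]$ at which $\Re(1-f_\rho)^{-1}$ is alternately less than $1$ and greater than $2$, starting and ending with the smaller value. Take the corresponding periods $L=2\pi z_\rho/\xi$ in increasing order. For small $\varepsilon>0$, \eqref{eq:cexp} proves the assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alt} L. Altenberg, Resolvent positive linear operators exhibit the reduction phenomenon, \emph{Proc. Natl. Acad. Sci. USA} 109 (2012), 3705--3710.

\bibitem{CDM} J. Coville, J. D\'avila, and S. Mart\'inez, Pulsating fronts for nonlocal dispersion and KPP nonlinearity, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 30 (2013), 179--223.

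\bibitem{Dei} K. Deimling, \emph{Nonlinear Functional Analysis}, Springer, Berlin, 1985.

\bibitem{DeL} S. Dewhirst and F. Lutscher, Dispersal in heterogeneous habitats: thresholds, spatial scales, and approximate rates of spread, \emph{Ecology} 90 (2009), 1338--1345.

\bibitem{DL} W. Ding and X. Liang, Principal eigenvalues of generalized convolution operators on the circle and spreading speeds of noncompact evolution systems in periodic media, \emph{SIAM J. Math. Anal.} 47 (2015), 855--896.

\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, On a variational formula for the principal eigenvalue for operators with maximum principle, \emph{Proc. Natl. Acad. Sci. USA} 72 (1975), 780--783.

\bibitem{EC} E. C. Elliott and S. J. Cornell, Dispersal polymorphism and the speed of biological invasions, \emph{PLoS ONE} 7 (2012), Paper No. e40496.

\bibitem{EHR} M. El Smaily, F. Hamel, and L. Roques, Homogenization and influence of fragmentation in a biological invasion model, \emph{Discrete Contin. Dyn. Syst.} 25 (2009), 321--342.

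\bibitem{Gir} L. Girardin, Persistence, extinction, and spreading properties of noncooperative Fisher--KPP systems in space-time periodic media, \emph{SIAM J. Math. Anal.} 57 (2025), 233--261.

\bibitem{HNR} F. Hamel, G. Nadin, and L. Roques, A viscosity solution method for the spreading speed formula in slowly varying media, \emph{Indiana Univ. Math. J.} 60 (2011), 1229--1248.

\bibitem{Holland} C. J. Holland, A minimum principle for the principal eigenvalue for second-order linear elliptic equations with natural boundary conditions, \emph{Comm. Pure Appl. Math.} 31 (1978), 509--519.

\bibitem{Kato} T. Kato, \emph{Perturbation Theory for Linear Operators}, Springer, Berlin, 1995.

\bibitem{KS} K. Kawasaki and N. Shigesada, An integrodifference model for biological invasions in a periodically fragmented environment, \emph{Japan J. Indust. Appl. Math.} 24 (2007), 3--15.

\bibitem{LL} S. Liu and Y. Lou, A functional approach towards eigenvalue problems associated with incompressible flow, \emph{Discrete Contin. Dyn. Syst.} 40 (2020), 3715--3736.

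\bibitem{Nadin} G. Nadin, The effect of the Schwarz rearrangement on the periodic principal eigenvalue of a nonsymmetric operator, \emph{SIAM J. Math. Anal.} 41 (2010), 2388--2406.

\bibitem{NKL} M. G. Neubert, M. Kot, and M. A. Lewis, Dispersal and pattern formation in a discrete-time predator-prey model, \emph{Theor. Popul. Biol.} 48 (1995), 7--43.

\bibitem{SZ} W. Shen and A. Zhang, Spreading speeds for monostable equations with nonlocal dispersal in space periodic habitats, \emph{J. Differential Equations} 249 (2010), 747--795.

\bibitem{SKT} N. Shigesada, K. Kawasaki, and E. Teramoto, Traveling periodic waves in heterogeneous environments, \emph{Theor. Popul. Biol.} 30 (1986), 143--160.

\bibitem{VX} H.-H. Vo and M.-Z. Xin, Generalized principal eigenvalues of spatially periodic nonlocal operators with applications to noncooperative KPP systems, preprint, arXiv:2611.01667 (2026).

\end{thebibliography}
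\end{document}
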